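# GREEDY SEARCH IN THE ON-LINE NEAREST NEIGHBOR GRAPH OF A POISSON POINT PROCESS

Claude

*Autonomous unpublished manuscript*

The points of a homogeneous Poisson process of $\mathbb R^d$, $d\ge2$, are inserted in random order, and each is joined to its $k$ nearest predecessors. This graph is the model behind the navigable small world algorithm for nearest neighbor search. The polylogarithmic cost of that algorithm has been observed in simulations.

We first prove that, for every sufficiently large fixed $k$, greedy search over a region containing $n$ points takes order $\log n$ hops and order $\log^2 n$ distance evaluations. It returns the exact nearest neighbor of the query with a probability close to one, uniformly in $n$.

We then show that search paths regenerate at a positive fraction of the dyadic scales. This gives a law of large numbers for the number of hops from an old entry point.

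**1. Introduction.** A common way to answer nearest neighbor queries is to build a graph on the data and to walk on it, always moving to the neighbor closest to the query. In the *navigable small world* construction of Malkov, Ponomarenko, Logvinov and Krylov [12], the data are inserted one by one and each point is linked to $k$ close points already present. No long edge is added on purpose. The long edges are those of the first points, created when the data were still sparse. This construction and its layered successor [13] are widely used in vector search.

Simulations and heuristic arguments in [11, 12, 13] indicate that a search among $n$ points makes order $\log n$ hops through vertices of degree of order $\log n$. The model isolated in [11], where each point is joined to its exact $k$ nearest predecessors, is the on-line $k$-nearest neighbor graph of stochastic geometry [14]. To our knowledge, it has remained open whether greedy search succeeds on this graph for fixed $k$, and at what cost. The question is an instance of Kleinberg's problem of explaining how navigability can emerge from a natural evolution [7].

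The existing rigorous results concern other graphs or other search rules. Kleinberg [6] adds independent long edges with a tuned law to a lattice. Prokhorenkova and Shekhovtsov [15] add such edges to a nearest neighbor graph. Clarkson [3] uses a random insertion order, with a different data structure and search. Bhamidi, Dhara, Schroeder and Stegehuis [2] study layered navigation for point process input. Indyk and Xu [5] give worst-case inputs on which several popular implementations are slow. For $k=1$, the degrees and the height of the on-line graph are studied by Lichev and Mitsche [10].

In this paper we answer the question for Poisson data, in every dimension $d\ge2$ and for all $k\ge k_0(d)$. The difficulty is that $k$ does not grow with $n$. A search then meets irregular configurations at a positive fraction of the scales. These may send it to a recent vertex, which has only short edges, and one has to show that it recovers.

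Our approach comes from the analysis of the radial spanning tree by Baccelli and Bordenave [1]. They cut a greedy path toward the origin at instants when the regions explored earlier no longer reach ahead of it, and they find such instants by comparison with an infinite-server queue. We carry out this program on the axis of logarithmic scales. The customers of the queue are the excursions of the path toward recent vertices, and the path regenerates at certain scales which no excursion overhangs. The excursions are bounded by a path count in which upward moves are free, as in Lipschitz percolation [4].

Section 2 defines the model and states the results. Section 3 treats single steps of the search. Section 4 confines the whole path and proves the upper bounds. Section 5 constructs the regeneration scales and proves the law of large numbers and the lower bounds. Section 6 lists what remains open. The one large deviation estimate that we need is proved in the Appendix.

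**2. The on-line nearest neighbor graph.**

2.1. *Definition.* Fix $d\ge2$ and an integer $k\ge1$. Let $N$ be a Poisson point process of intensity 1 on $\mathbb R^d\times(0,\infty)$. A point $v=(x_v,t_v)$ has position $x_v$ and arrival time $t_v$. We write $|v|=|x_v|$ and $|v-w|=|x_v-x_w|$, and we call $w$ *older* than $v$ if $t_w<t_v$. Almost surely (a.s.) there are no ties among times or distances.

Join each point by an undirected edge to the $k$ older points nearest to it, and write $v\sim w$ for adjacency. The graph $G$ is the restriction to the points with $t_v\le1$. Its vertices thus form a Poisson process of $\mathbb R^d$ of intensity 1, inserted in uniformly random order.

The query is at the origin $O$. The *successor* $\mathcal A(v)$ of a vertex $v$ is its neighbor of smallest norm in $G$, provided that this norm is less than $|v|$. Otherwise the search stops at $v$. The *path* from $v$ is the finite sequence $v,\mathcal A(v),\mathcal A^2(v),\dots$. We denote

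- by $H(v)$ its number of hops;
- by $F(v)$ its last vertex;
- by $D(v)$ the sum of the degrees of its vertices, that is, the number of distance evaluations.

The search is *successful* if $F(v)=X^*$, the vertex of $G$ nearest to $O$.

2.2. *Notation.* Let $B(x,s)$ be the open ball and $\omega$ the volume of the unit ball. Put
$$\tau(s)=\frac{k}{\omega s^d},\qquad R(v)=\Big(\frac{k}{\omega t_v}\Big)^{1/d},\qquad r_j=2^j\Big(\frac k\omega\Big)^{1/d},\quad j\in\mathbb Z .$$
The cylinder $B(x,s)\times(0,\tau(s)]$ has volume $k$, and $R(v)\ge s$ if and only if $t_v\le\tau(s)$. We call $R(v)$ the *radius* of $v$. It is the typical length of the edges that $v$ creates on arrival. Let $G_j$ be the graph on the points of radius at least $r_j$, so that $G=G_0$.

A vertex is a *hub* if $|v|<2R(v)$. For large $r$, the oldest point of $B(O,r)$ is a hub with probability at least $1-e^{-2^dk}$.

The symbols $C_0$ (small) and $C_1$ (large) stand for positive constants which depend only on $d$ and may vary between occurrences. We write $C(k)$ when dependence on $k$ is also allowed.

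2.3. *Summary of results.* For $z\in\mathbb R^d$, the set $E(z)$ of *entry points* consists of the vertices in $B(z,r_0)$, of which there are $k$ on average, and of the hubs of norm at most $|z|$. A search from $z$ ranges over about $n=\omega|z|^d$ points, so $\log|z|$ is of order $\log n$.

THEOREM 2.1. *For every $q>0$ there is $k_0(d,q)$ such that, for all $k\ge k_0$ and all $z\in\mathbb R^d$,*
$$\mathbb P\big(F(v)=X^*\text{ for all }v\in E(z)\big)\ge1-k^{-q},$$
$$\mathbb E\max_{v\in E(z)}H(v)\le C(k)\log(2+|z|),\qquad \mathbb E\max_{v\in E(z)}D(v)\le C(k)\log^2(2+|z|).$$

The next two theorems show that both orders are exact.

THEOREM 2.2. *For $k\ge k_0(d)$ there is a constant $p=p(d,k)\in(0,\infty)$ such that a.s., as $|v|\to\infty$ along hubs, $F(v)$ is eventually constant and*
$$\lim\frac{H(v)}{\log|v|}=\frac1p,\qquad \liminf\frac{D(v)}{\log^2|v|}>0 .$$

THEOREM 2.3. *For $k\ge k_0(d)$ there is $\kappa>0$ such that, with probability tending to 1 as $|z|\to\infty$, every successful search from a vertex $v$ in $B(z,r_0)$ satisfies $H(v)\ge\kappa\log|z|$ and $D(v)\ge\kappa\log^2|z|$.*

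Throughout the proofs, $k$ is assumed to be large enough.

**3. Local properties of the graph.**

3.1. *Good boxes.* Set
$$\varepsilon=k^{-4/(2d+5)},\qquad \eta=\varepsilon^{7/8},\qquad a_j=r_j/\varepsilon .$$
Since $d\ge2$,
$$k\varepsilon^2\ge\varepsilon^{-1/4},\qquad k\varepsilon^{(d+1)/2}=\varepsilon^{-3/4},\qquad k\varepsilon^{(d+1)/2}\eta=\varepsilon^{1/8}.\tag{1}$$

A *box of level $j$* is a pair $(Q,j)$, where $Q$ is a half-open cube of the grid $a_j\mathbb Z^d$. It lies *over* $x$ if $x\in Q$. We write $b(x,s)$ for the box over $x$ whose level satisfies $r_j\le s<r_{j+1}$. Two distinct boxes are *adjacent* if their levels differ by at most 1 and their closed cubes meet. This graph of boxes has degree at most $C_1$, and distances between boxes are measured in it.

For $|x|\ge2s$, define the lens
$$L(x,s)=B\big(x,(1-\varepsilon)s\big)\cap B\big(O,|x|-(1-3\varepsilon)s\big).$$
A pair $(u,w)$ of points with $R(u)=s$ is a *slow step* if $|u|\ge2s$ and
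$$|w-u|<(1+2\varepsilon)s,\qquad |w|\le|u|-(1-3\varepsilon)s,\qquad (1-4\varepsilon)s\le R(w)\le(1+\eta)s .$$

Let $M$ be an integer, chosen below independently of $k$. The box $(Q,j)$ is *good* if the following hold for all $x$ with $\operatorname{dist}(x,Q)\le2a_j$ and all $s\in[r_j/8,8r_j]$. Otherwise it is *bad*.

- **(G1)** The cylinder $\overline B(x,(1-\varepsilon)s)\times(0,\tau(s)]$ contains fewer than $k$ points, and $B(x,s)\times(0,\tau((1-\varepsilon)s)]$ contains more than $k$ points.
- **(G2)** The ball $B(x,s/100)$ contains a point with radius in $(s,2s)$. If $|x|\ge2s$, so does $L(x,s)$.
- **(G3)** No chain of $M$ consecutive slow steps starts from a point with position $x$ and radius $s$.

LEMMA 3.1. *For every $q$ one can choose $M$ so that, for large $k$ and every finite set $S$ of boxes,*
$$\mathbb P(\text{all boxes of }S\text{ are bad})\le k^{-q|S|}.$$

The proof is in the Appendix. In particular, a.s. there are good boxes of arbitrarily high level over every $x$.

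3.2. *Edges and progress.*

LEMMA 3.2. *Let $(Q,j)$ be good, $s\in[r_j/8,8r_j]$, and let $v\ne w$ be points with $\operatorname{dist}(x_v,Q)\le a_j$.*

(i) *If $R(v),R(w)\ge s$ and $|v-w|\le(1-\varepsilon)s$, then $v\sim w$.*

(ii) *If $v\sim w$ and $|v-w|\ge s$, then $R(v),R(w)\ge(1-\varepsilon)s$.*

PROOF. Let $y$ be the younger of the two points. In case (i), (G1) shows that fewer than $k$ points older than $y$ lie within distance $|v-w|$ of $y$. Hence $y$ is joined to all of them.

In case (ii), the ball $B(x_y,|v-w|)$ contains fewer than $k$ points older than $y$. It also contains a ball $B(x,s)$ with $|x-x_v|\le s$. By (G1), $t_y\le\tau((1-\varepsilon)s)$. $\square$

The *scale* of a vertex and its *box* are
$$s(v)=\min(R(v),2|v|),\qquad b(v)=b(x_v,s(v)).$$

LEMMA 3.3. *Let $v$ be a vertex of $G$, let $r_0\le s\le s(v)$, and suppose that $b(x_v,s)$ is good. Put $m=\min(|v|,0.9s)$, so that $m\ge s/2$. Then $w=\mathcal A(v)$ exists, and*
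$$|w|\le|v|-m+s/100,\qquad R(w)\ge(1-\varepsilon)(m-s/100).$$

PROOF. Let $x$ be at distance $m$ from $x_v$ on the segment $[x_v,O]$. By (G2), $B(x,s/100)$ contains a point of radius larger than $s$. This point is a vertex of $G$, and it is adjacent to $v$ by Lemma 3.2(i). This gives the first inequality. Hence $|v-w|\ge m-s/100$, and the second inequality follows from Lemma 3.2(ii). $\square$

3.3. *Recovery.* Far from the query, the search moves toward older vertices.

LEMMA 3.4. *Let $v$ be a vertex of $G$ which is not a hub, and suppose that $b(v)=(Q,j)$ is good. Then the path from $v$ reaches a vertex which is a hub or has radius at least $r_{j+1}$. Up to and including the first such vertex, the path stays at distance less than $a_j$ from $v$, and its radii are at least $0.9R(v)$.*

PROOF. Let $u$ be a vertex which is not a hub, with $|u-v|<a_j$ and $s=R(u)\in[0.9r_j,r_{j+1})$. By (G2) and Lemma 3.2(i), $u$ has an older neighbor in $L(x_u,s)$. So $w=\mathcal A(u)$ exists and $|w|\le|u|-(1-3\varepsilon)s$.

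Apply Lemma 3.2(ii) at the scales $(1-3\varepsilon)s$ and $(1+2\varepsilon)s$. It gives $R(w)\ge(1-4\varepsilon)s$ and $|w-u|<(1+2\varepsilon)s$. Therefore either $(u,w)$ is a slow step or $R(w)>(1+\eta)s$.

By (G3), any $M$ consecutive steps of this kind multiply the radius by at least
$$(1+\eta)(1-4\varepsilon)^M\ge1+\eta/2 .$$
In between, the radius loses at most a factor $(1-4\varepsilon)^M\ge0.9$. Unless a hub is met first, the radius thus reaches $r_{j+1}$ within $M\lceil2/\eta\rceil$ steps. Their total length is at most $9Mr_j/\eta<a_j$, so the hypotheses on $u$ hold throughout, by induction. $\square$

3.4. *Degree of a vertex.*

LEMMA 3.5. *The degree in $G$ of a point added at $(x,t)$, $t\le1$, has $L^4$ norm at most $C(k)(1+\log(1/t))$.*

PROOF. The point has $k$ older neighbors. The radii of its other neighbors lie in at most $C_1(1+\log(1/t))$ of the intervals $[r_i,r_{i+1})$.

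Cover $\mathbb R^d$ by finitely many cones with apex $x$ and angular diameter less than $\pi/3$. Let $\ell_i$ be the least number such that every cone contains $k$ points of radius at least $r_{i+1}$ within distance $\ell_i$ of $x$. A point with radius in $[r_i,r_{i+1})$ and at distance more than $\ell_i$ from $x$ has $k$ older points closer to it than $x$.

So the younger neighbors with radius in this interval number at most $N(\overline B(x,\ell_i)\times(\tau(r_{i+1}),\tau(r_i)])$. This variable has all moments, and by scaling its law does not depend on $i$. Minkowski's inequality concludes the proof. $\square$

**4. Confinement of the path.**

4.1. *Excursions.* For $y\in\mathbb R^d$, the *tube* $T(y)$ is the set of boxes $(Q,j)$, $j\in\mathbb Z$, with $\operatorname{dist}(y,Q)\le2\sqrt d\,a_j$. It has at most $C_1$ boxes at each level.

A box is *spoiled* if it is within distance 4 of a bad box. A move from a box $b$ to an adjacent box is *allowed* if it increases the level or if $b$ is spoiled. Let $W(y)$ be the set of boxes which can be reached from $T(y)$ by allowed moves. For a set $W$ of boxes, $W^+$ denotes the set of boxes within distance 2 of $W$.

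An *excursion* from $b_0\in T(y)$ is a self-avoiding sequence $b_0,b_1,\dots,b_m$ of allowed moves with $b_1,\dots,b_m\notin T(y)$. Let $K(b_0)$ be the supremum of the lengths of these excursions, and let $K_i(y)$ be the maximum of $K(b_0)$ over the boxes of $T(y)$ of level $i$. By loop erasure, each box of $W(y)$ is within distance $K(b_0)$ of some $b_0\in T(y)$.

LEMMA 4.1. *For every $q$ one can choose $M$ so that, for large $k$, $\mathbb P(K(b_0)\ge m)\le k^{-qm}$ for all $y$, all $b_0\in T(y)$ and all $m\ge1$.*

PROOF. For a box $(Q,j)$ put $\psi=\operatorname{dist}(y,Q)/a_j$. A move to level $j'$ leads to a value at most $(\psi+\sqrt d)2^{j-j'}$. When $\psi\ge2\sqrt d$, this bound is at most $3\psi/4$ for an upward move and at most $3\psi$ for any move.

Consider an excursion of length $m$ in which $n$ moves are not upward. It starts with $\psi\le2\sqrt d$ and then stays above this value, so $3^n(3/4)^{m-n}>1$. This forces $n\ge m/5$.

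These $n$ moves start from distinct spoiled boxes. Hence at least $C_0m$ of the at most $C_1m$ boxes within distance 4 of the excursion are bad. There are at most $C_1^m$ choices for the excursion and for this set of bad boxes. It remains to apply Lemma 3.1 with a large enough exponent. $\square$

From now on $q\ge5$ is fixed, and $M$ is such that Lemmas 3.1 and 4.1 both hold with this $q$.

LEMMA 4.2. *For all $y$ and $j$,*
$$\sum_{b\text{ of level }j}\mathbb P\big(b\in W^+(y)\big)^{1/2}\le C_1 .$$

PROOF. By Lemma 4.1,
$$\mathbb P(b\in W^+(y))\le\sum_{b_0\in T(y)}k^{-q(\operatorname{dist}(b,b_0)-2)_+}.$$
There are at most $C_1^{m+1}$ pairs $(b,b_0)$ at distance $m$ with $b$ of level $j$ and $b_0\in T(y)$. Use the subadditivity of the square root and sum over $m$. $\square$

Define
$$V_j(y)=\sum_{(Q,j)\in W^+(y)}N\big(Q\times(0,\tau(r_j)]\big).$$
Each count in this sum is Poisson with mean $k\varepsilon^{-d}/\omega$. The Cauchy–Schwarz inequality and Lemma 4.2 give
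$$\mathbb EV_j(y)\le C(k).\tag{2}$$

4.2. *The path stays close to the tubes.* If $|u|\le5R(u)$, then $|u|\le5s(u)$. Since $10r_j\le a_j$, we get
$$|u|\le5R(u)\quad\Longrightarrow\quad b(u)\in T(O).\tag{3}$$
This applies to hubs. Call a vertex *terminal* if $|u|<r_0/2$. Terminal vertices are hubs, and the box of any other vertex of $G$ has level at least 0.

PROPOSITION 4.3. *Let $W$ be $W(O)$ or $W(O)\cup W(z)$, and let $v$ be a vertex of $G$ with $b(v)\in W$. Then $b(u)\in W^+$ for every vertex $u$ of the path from $v$. If the path stops at a nonterminal vertex, then the box of level 0 over that vertex is bad and belongs to $W$.*

PROOF. The successor of a terminal vertex is terminal, so terminal vertices are covered by (3). Let $u$ be a nonterminal vertex of the path with $b(u)=(Q,j)\in W$. We show that either the path stops at $u$ as described, or it reaches a later vertex with box in $W$ through vertices with boxes in $W^+$. The proposition then follows by induction.

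*Case 1: $b(u)$ is good and $u$ is a hub.* Then $s(u)\ge|u|/2$. Lemma 3.3 with $s=s(u)$ gives a successor $w$ with $R(w)\ge0.48s(u)\ge|w|/5$. By (3), $b(w)\in W$.

*Case 2: $b(u)$ is good and $u$ is not a hub.* Let $u'$ be the first vertex given by Lemma 3.4. If $u'$ is a hub, use (3). Otherwise $b(u')$ has level at least $j+1$ and $|u'-u|<a_j$, so $b(u')$ is reached from $b(u)$ by upward moves. The boxes of the intermediate vertices have level $j$ or $j-1$ and are within distance 2 of $b(u)$.

*Case 3: $b(u)$ is bad.* Let $[i,h]$ be the largest interval of nonnegative levels which contains $j$ and on which the boxes over $x_u$ are bad. All these boxes are in $W$.

If $i\ge1$, Lemma 3.3 with $s=r_{i-1}$ gives a successor at distance at least $r_i/5$. So the path can stop at $u$ only if $i=0$, which is the stated conclusion. Suppose now that $w=\mathcal A(u)$ exists, and put $\ell=|u-w|$.

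We claim that $\ell<4r_h$. Otherwise Lemma 3.2(ii), in the good box of level $h+1$ over $x_u$, gives $R(u)>r_{h+1}>s(u)$. Then $s(u)=2|u|$ and $\ell\le2|u|<r_{h+1}$, a contradiction.

Let $\lambda$ be the least level in $[i,h]$ with $\ell<4r_\lambda$. Either $\lambda=0$ or $\ell\ge r_\lambda/5$. The box of level $\lambda$ over $x_w$ is equal or adjacent to the bad box of level $\lambda$ over $x_u$, and every box within distance 5 of a bad box of $W$ is in $W$. So if $g$ is the least nonnegative level at which the box over $x_w$ is in $W$, then $g\le\max(\lambda-4,0)$. All higher boxes over $x_w$ are in $W$ as well.

We check that $R(w)\ge r_g$. This is clear if $g=0$. If $g\ge1$, the box of level $g$ over $x_w$ is not spoiled, by minimality of $g$. Hence the box of level $g+1$ over $x_w$ is good. Since $r_{g+1}\le r_\lambda/8\le\ell$, Lemma 3.2(ii) gives $R(w)\ge(1-\varepsilon)r_{g+1}\ge r_g$.

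Thus either $w$ is a hub or $s(w)=R(w)\ge r_g$. In both cases $b(w)\in W$. $\square$

4.3. *Proof of Theorem 2.1.* Let $W=W(O)\cup W(z)$. Every $v\in E(z)$ has $b(v)\in T(O)\cup T(z)$, so Proposition 4.3 applies.

If $W$ contains a bad box of level 0, then either a box of level 0 in one of the two tubes is bad, or $K_i(y)\ge\max(|i|,1)$ for some $i\in\mathbb Z$ and $y\in\{O,z\}$. This has probability at most $C_1k^{-q}$.

Outside this event, each path from $E(z)$ reaches a terminal vertex $u$, and $b(O,r_0)$ is good. By (G2), $|X^*|<r_0/100$. By Lemma 3.2(i) with $s=r_0$, either $u=X^*$ or $u\sim X^*$. So the search is successful. As $q$ is arbitrary, the factor $C_1$ can be absorbed.

A nonterminal vertex of the path with box $(Q,j)$ lies in $Q\times(0,\tau(r_j)]$, and $0\le j\le J:=\log_2(2+2|z|/r_0)$. Terminal vertices are counted in $V_0(O)$. Since no vertex is visited twice,
$$\max_{v\in E(z)}H(v)\le\sum_{0\le j\le J}\big(V_j(O)+V_j(z)\big),\tag{4}$$
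and the bound on $H$ follows from (2).

For the cost, let $Z=Q\times(0,\tau(r_j)]$ with $j\ge0$, and let $Y$ be the sum of the degrees of the points in $Z$. Hölder's inequality, the Mecke formula [9] and Lemma 3.5 give
$$\mathbb EY^2\le\big(\mathbb EN(Z)^3\big)^{1/2}\Big(\mathbb E\sum_{u\in N\cap Z}\deg(u)^4\Big)^{1/2}\le C(k)(j+1)^2 .$$
Replace the counts by the variables $Y$ in (4). By Lemma 4.2, level $j$ then contributes at most $C(k)(j+1)$ in expectation. Summing over $j\le J$ ends the proof. $\square$

**5. The radial path.** The map $\theta(x,t)=(2x,2^{-d}t)$ preserves the law of $N$ and is mixing, hence ergodic. It preserves edges and goodness, and it raises levels by 1. Consequently, Sections 3.2, 3.3 and 4.2 apply to each $G_j$, with $r_j$ in place of $r_0$. The proof of Theorem 2.2 takes three steps.

5.1. *Step I: the overhang of the excursions.* Think of level $i$ as a customer of an infinite-server queue who occupies the levels at distance less than $2K_i$ from $i$. For $m=0$, the hypothesis of the next lemma says that the queue is empty at $j$. It plays the role of the Markovian times of [1].

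LEMMA 5.1. *There is an integer $c=c(d)\ge0$ with the following property. Let $m\ge0$ be an integer, and suppose that*
$$K_i(y)\le m+|i-j|/2\qquad\text{for all }i\in\mathbb Z.\tag{5}$$
*Then every box of $W^+(y)$ whose cube meets $\{x:|x-y|\ge a_j/2\}$ has level at least $j-4m-c$. Moreover, (5) fails with probability at most $C_1k^{-q(m+1)}$.*

PROOF. Such a box is within distance $n=K_i(y)+2$ of a box of $T(y)$ of some level $i$. Its level is at least $i-n$, and its cube is contained in $\overline B(y,5\sqrt d\,a_{i+n})$.

If $i\ge j$, then $i-n\ge j-m-2$. If $i<j$, the hypothesis on the cube gives $j\le i+n+C_1$. With (5), this yields $j-i\le2m+C_1$, and so $i-n\ge j-4m-C_1$.

The probability bound follows by summing Lemma 4.1 over $i$. $\square$

5.2. *Step II: regeneration.* Put
$$\sigma_j=r_{j-c-1},\qquad \rho_j=\tfrac13k^{-1/d}\sigma_j,\qquad \beta_j=k^{-1/d}\rho_j,$$
$$S_j=\big(B(O,3\rho_j)\times(0,\tau(\sigma_j)]\big)\cup\big(B(O,\beta_j)\times(0,\tau(\rho_j)]\big).$$
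Each of these two cylinders has volume 1. We call level $j$ a *gate* if the following three conditions hold.

- **(a)** Condition (5) holds with $y=O$ and $m=0$.
- **(b)** The box $b(x,s)$ is good whenever $|x|\le a_j$ and $\rho_j\le s\le2a_j$.
- **(c)** The set $S_j$ contains exactly one point $g_j$, and this point satisfies $|g_j|<\beta_j$ and $R(g_j)\ge2a_j$.

LEMMA 5.2. *The gates form a stationary ergodic subset of $\mathbb Z$ with positive density.*

PROOF. Stationarity and ergodicity come from $\theta$. Condition (c) has probability at least
$$e^{-2}k\,(\beta_j/2a_j)^d\ge C_0k^{-1}\varepsilon^d\ge C_0k^{-3}.$$
Condition (b) involves at most $C_1k$ boxes. Since $q\ge5$, the probability that (a) or (b) fails is at most $C_1k^{-4}$. $\square$

LEMMA 5.3. *Let $j\ge c+1$ be a gate, and let $v$ be a vertex of $G$ with $|v|>a_j$.*

(i) *Suppose that the path from $v$ enters $\overline B(O,a_j)$, and that its first vertex $w_0$ in this ball satisfies $R(w_0)\ge2\sigma_j$ or $|w_0|<a_j/2$. Then the path contains $g_j$, and its radii from $w_0$ to $g_j$ are at least $\sigma_j$.*

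(ii) *If $v$ is a hub, the path contains $g_j$, and all its radii up to $g_j$ are at least $\sigma_j$.*

PROOF. (i) If $|w_0|<a_j/2$, the edge leading to $w_0$ has length at least $a_j/2$. Then (b) and Lemma 3.2(ii) give $R(w_0)\ge(1-\varepsilon)a_j/2$. So $R(w_0)\ge2\sigma_j$ in both cases. By (b) and repeated use of Lemma 3.4, the path reaches a hub, with all radii at least $1.8\sigma_j$.

Let $u$ be a hub on the path with $|u|>0.8R(u)$. Apply Lemma 3.3 with $s=R(u)$, and let $u'=\mathcal A(u)$.

- If $|u|\le0.9s$, then $|u'|\le s/100$ and $R(u')\ge0.78s$.
- If $|u|>0.9s$, then $|u'|\le|u|-0.89s$ and $R(u')\ge0.88s$.

The ratio $|u|/R(u)$ is less than 2 initially. It is therefore less than $1.27$ after one such step, and less than $0.8$ after at most two. As $1.8\times0.88\times0.78>1$, the path contains a vertex $w$ with
$$|w|\le\min(0.8R(w),a_j),\qquad R(w)\ge\sigma_j,$$
and the radii from $w_0$ to $w$ are at least $\sigma_j$.

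If $w=g_j$ we are done. Otherwise $|w|\ge3\rho_j$, by (c). Put $s=\min(R(w),2a_j)$. Then $R(g_j)\ge s$ and $|w-g_j|\le0.8s+\beta_j\le0.9s$. By Lemma 3.2(i), $w\sim g_j$.

Hence $w'=\mathcal A(w)$ satisfies $|w'|\le|g_j|<\beta_j$, so that $|w-w'|\ge2\rho_j$. Lemma 3.2(ii) gives $R(w')>\rho_j$. Thus $w'\in S_j$, which means that $w'=g_j$.

(ii) Apply Proposition 4.3 with $W=W(O)$, together with (a) and Lemma 5.1. The vertices of the path with norm at least $a_j/2$ have radius at least $r_{j-c}=2\sigma_j$. The path cannot stop outside $\overline B(O,a_j)$, since this would require a box of level $0<j-c$ in $W$ over its last vertex. So (i) applies. $\square$

5.3. *Step III: convergence.* Let $j<j'$ be consecutive gates. By (c), either $g_{j'}=g_j$ or $|g_{j'}|>|g_j|$. There are a.s. hubs of arbitrarily large norm, so let $v$ be a hub with $|v|>a_{j'}$.

By Lemma 5.3(ii), in every graph $G_i$ with $i\le j-c-1$, the path from $v$ passes through $g_{j'}$ and then through $g_j$. Up to $g_j$ it stays in $G_{j-c-1}$. So this part of the path is the same in all these graphs.

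Let $N_j$ be its number of hops from $g_{j'}$ to $g_j$. This does not depend on $v$. Put $N_j=0$ when $j$ is not a gate. The sequences $(N_j)_{j\in\mathbb Z}$ and $(V_j(O))_{j\in\mathbb Z}$ are stationary and ergodic.

Now work in $G$. Let $j_1$ be the lowest gate with $j_1\ge c+1$. For a hub $v$ of large norm, let $J$ be the highest gate with $a_J<|v|$. By Lemma 5.2, $J/\log_2|v|\to1$ a.s. We have
$$H(v)=H'(v)+\sum_{j=c+1}^{J-1}N_j+H(g_{j_1}),\tag{6}$$
where $H'(v)$ counts the hops from $v$ to $g_J$. In particular $F(v)=F(g_{j_1})$.

The vertices before $g_J$ have radius at least $\sigma_J$ and hence, by (c), norm at least $3\rho_J$. Their boxes are in $W^+(O)$, and their levels lie between $J-C(k)$ and $\log_2(2|v|/r_0)$. So $H'(v)$ is at most the sum of $V_i(O)$ over this range of levels. By (2) and Birkhoff's theorem, $H'(v)=o(J)$ a.s.

Birkhoff's theorem, applied to the nonnegative variables $N_j$ in (6), now gives
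$$\frac{H(v)}{\log|v|}\longrightarrow\frac{\mathbb EN_0}{\log2}=:\frac1p\qquad\text{a.s.}$$
The argument for (4) also bounds $H(v)$ by the sum of $V_i(O)$ over $0\le i\le\log_2(2|v|/r_0)$. Hence $\mathbb EN_0\le\mathbb EV_0(O)<\infty$.

Finally $\mathbb EN_0>0$. Otherwise all the points $g_j$ would coincide, which is impossible because $|g_j|<\beta_j\to0$ as $j\to-\infty$.

5.4. *Lower bounds.*

LEMMA 5.4. *Almost surely, for all large $j$, every vertex $u$ with $|u|\le a_{3j}$ and $R(u)\ge r_j$ has degree at least $j/2$ in $G$.*

PROOF. At most $C_12^{3dj}$ boxes of level 0 meet $\overline B(O,a_{3j})$. For each of them, the probability that at least half of the boxes over it at levels $0,\dots,j-1$ are bad is at most $2^jk^{-qj/2}$. By the Borel–Cantelli lemma, for large $j$ at least $j/2$ of these levels are good over every such $u$.

Let $i$ be one of these good levels. Apply (G2) to a ball of radius $r_i/100$ centered at distance $r_i/2$ from $x_u$. With Lemma 3.2(i), it yields a neighbor of $u$ with radius in $(r_i,r_{i+1})$. These neighbors are distinct for distinct $i$. $\square$

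Let $J$ be a large gate and $J'$ the highest gate below $J/2$. The path from $g_J$ to $g_{J'}$ makes $(\mathbb EN_0/2+o(1))J$ hops. Its vertices have norm at most $a_J$ and radius at least $r_{J'-c-1}$. Lemma 5.4 gives
$$\liminf_{J\to\infty,\ J\text{ a gate}}\frac{D(g_J)}{J^2}\ge\frac{\mathbb EN_0}{8}\qquad\text{a.s.}\tag{7}$$
Together with Step III, this proves Theorem 2.2.

PROOF OF THEOREM 2.3. Let $j$ be the highest level with $a_j\le|z|$, and let $m=\lfloor\sqrt j\rfloor$. Let $J$ be the highest gate below $j-4m$. As $|z|\to\infty$, $J/\log_2|z|\to1$ a.s. With probability tending to 1, condition (5) holds for $y=z$ with these $j$ and $m$, and $|X^*|\le a_J$. We work on this event.

A successful path from $B(z,r_0)$ enters $\overline B(O,a_J)$. Let $w_0$ be its first vertex there, and suppose that $|w_0|\ge a_J/2$. By Proposition 4.3, $b(w_0)$ is in $W^+(O)$ or in $W^+(z)$.

In the first case, its level is at least $J-c$, by (a) and Lemma 5.1. In the second case $|x_{w_0}-z|\ge a_j/2$, so its level is at least $j-4m-c\ge J-c$. Thus $R(w_0)\ge2\sigma_J$.

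The hypothesis of Lemma 5.3(i) therefore holds, and the path contains $g_J$. Hence $H(v)\ge H(g_J)$ and $D(v)\ge D(g_J)$. The theorem follows from (7) and from $H(g_J)/J\to\mathbb EN_0$. $\square$

**6. Model extension and open problems.**

6.1. *Approximate insertion.* We have treated the model of [11], in which a new point is joined to its exact nearest predecessors. In implementations, these predecessors are found by the search itself, and the resulting errors are correlated across scales. Our results do not cover that variant. It would be interesting to show that such errors heal when $k$ is fixed. Inhomogeneous data, and dimensions growing with $n$, are also left open.

6.2. *Open problems.* We have not tried to optimize $k_0(d)$, and we do not know the least $k$ for which the success probability stays bounded away from zero as $|z|\to\infty$.

From a typical entry point, the path first moves toward older vertices and then descends toward the query. We have proved that its length is of order $\log|z|$, but the law of large numbers is established only for the descent. We expect one for the first phase as well, together with a central limit theorem for both.

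## APPENDIX

**A.1. Proof of Lemma 3.1.** Condition (G1) involves points of all larger radii, so it does not have a finite range of dependence. We treat it separately. Below, $|E|$ denotes the volume of a set $E$.

*Condition* (G1). Round $x$ and $s$ to a grid of mesh $\varepsilon r_j/1000$. If (G1) fails for $(Q,j)$, then one of at most $k^{C_1}$ deterministic cylinders $E=B(x,u)\times(0,t]$ satisfies
$$\big|N(E)-|E|\big|\ge\varepsilon k/2 .$$
These cylinders have $\operatorname{dist}(x,Q)\le3a_j$, $u\le9r_j$ and $t\le\tau(r_j/9)$.

Given $m$ boxes $b$, choose such a cylinder $E_b$ and a sign for each. Put $f=\sum_b\pm\mathbf 1_{E_b}$ and $\mu=\sum_b\mathbf 1_{E_b}$.

At most $C_1$ cylinders of a given level contain a given point. So if $\mu(x,t)\ge n$, the cylinders containing $(x,t)$ span at least $n/C_1$ levels. If $j$ is the lowest of these levels, then $t\le2^{-d(n/C_1-1)}\tau(r_j/9)$. Summing over the possible lowest cylinder gives
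$$|\{\mu\ge n\}|\le C_1mk\,2^{-n/C_1}.$$
Hence $\int\mu^2e^{\lambda\mu}\le C_1mk$ for $0\le\lambda\le C_0$.

We have $|f|\le\mu$ and $e^y-1-y\le y^2e^{|y|}$. The Laplace functional of $N$ therefore gives
$$\mathbb P\Big(\int f\,dN-\int f\ge m\varepsilon k/2\Big)\le\exp\big(-\lambda m\varepsilon k/2+C_1\lambda^2mk\big).$$
Take $\lambda=C_0\varepsilon$, sum over the cylinders and the signs, and use (1). The probability that (G1) fails for all $m$ boxes is at most
$$\big(k^{C_1}\exp(-C_0\varepsilon^{-1/4})\big)^m.\tag{8}$$

*Condition* (G2). The two balls defining $L(x,s)$ have radii at least $s/2$ and overlap to depth $2\varepsilon s$. After the same rounding, each space–time set in (G2) contains one of at most $k^{C_1}$ deterministic sets of volume at least $C_0k\varepsilon^{(d+1)/2}$. By (1), condition (G2) fails with probability at most
$$k^{C_1}\exp(-C_0\varepsilon^{-3/4}).\tag{9}$$

*Condition* (G3). Let $R(u)=s$. The second point of a slow step $(u,w)$ has its position in a cap of height $5\varepsilon s$ of the ball $B(x_u,(1+2\varepsilon)s)$. Its time lies in an interval of length at most $C_1\eta\tau(s)$. By (1), this set has volume at most $C_1\varepsilon^{1/8}$.

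The points of a chain are distinct, since their norms decrease. The possible starting points fill a volume at most $C_1k\varepsilon^{-d}$. By the multivariate Mecke formula [9], (G3) fails with probability at most
$$C_1k\varepsilon^{-d}\big(C_1\varepsilon^{1/8}\big)^M.\tag{10}$$

*Conclusion.* For large $k$, conditions (G2) and (G3) depend only on the points within distance $3a_j$ of $Q$ and with radius in $[r_j/9,17r_j]$. Each such region meets at most $C_1$ others. So any $m$ boxes include at least $m/C_1$ for which these events are independent.

Let $\pi$ be the sum of (9) and (10). If all boxes of $S$ are bad, then at least half of them violate (G1), or at least half of them violate (G2) or (G3). By (8), this has probability at most
$$2^{|S|}\Big[\big(k^{C_1}e^{-C_0\varepsilon^{-1/4}}\big)^{|S|/2}+\pi^{|S|/C_1}\Big].$$
Since $\varepsilon$ is a negative power of $k$, this is at most $k^{-q|S|}$ once $M$, and then $k$, are large enough. $\square$

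## MATHEMATICAL NOTATION

- $\mathcal A(v)$, $H(v)$, $F(v)$, $D(v)$: successor, number of hops, last vertex and cost (Section 2.1);
- $R(v)$, $\tau(s)$, $r_j$, $G_j$: radius, its inverse, dyadic radii and truncated graphs (Section 2.2);
- $\varepsilon$, $\eta$, $a_j$, $b(x,s)$: tolerances, side of a cube and box at a given scale (Section 3.1);
- $s(v)$, $b(v)$: scale and box of a vertex (Section 3.2);
- $T(y)$, $W(y)$, $K_i(y)$, $V_j(y)$: tube, reachable boxes, excursion lengths and vertex counts (Section 4.1);
- $\sigma_j$, $\rho_j$, $\beta_j$, $g_j$: scales and vertex of a gate (Section 5.2);
- $N_j$: number of hops between consecutive gates (Section 5.3).

## REFERENCES

[1] Baccelli, F. and Bordenave, C. (2007). The radial spanning tree of a Poisson point process. *Ann. Appl. Probab.* **17** 305–359.

[2] Bhamidi, S., Dhara, S., Schroeder, L. and Stegehuis, C. (2026). The geometry of hierarchical navigation: Accuracy and query cost for point process input. arXiv:2610.12312.

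[3] Clarkson, K. L. (1999). Nearest neighbor queries in metric spaces. *Discrete Comput. Geom.* **22** 63–93.

[4] Dirr, N., Dondl, P. W., Grimmett, G. R., Holroyd, A. E. and Scheutzow, M. (2010). Lipschitz percolation. *Electron. Commun. Probab.* **15** 14–21.

[5] Indyk, P. and Xu, H. (2023). Worst-case performance of popular approximate nearest neighbor search implementations: Guarantees and limitations. In *Advances in Neural Information Processing Systems* **36**.

[6] Kleinberg, J. (2000). The small-world phenomenon: An algorithmic perspective. In *Proc. 32nd ACM Symposium on Theory of Computing* 163–170.

[7] Kleinberg, J. (2006). Complex networks and decentralized search algorithms. In *Proc. International Congress of Mathematicians* **III** 1019–1044.

[8] Laarhoven, T. (2018). Graph-based time-space trade-offs for approximate near neighbors. In *Proc. 34th International Symposium on Computational Geometry*.

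[9] Last, G. and Penrose, M. (2017). *Lectures on the Poisson Process*. Cambridge Univ. Press.

[10] Lichev, L. and Mitsche, D. (2024). New results for the random nearest neighbor tree. *Probab. Theory Related Fields* **189**.

[11] Malkov, Y. A. and Ponomarenko, A. (2016). Growing homophilic networks are natural navigable small worlds. *PLoS ONE* **11** e0158162.

[12] Malkov, Y., Ponomarenko, A., Logvinov, A. and Krylov, V. (2014). Approximate nearest neighbor algorithm based on navigable small world graphs. *Information Systems* **45** 61–68.

[13] Malkov, Y. A. and Yashunin, D. A. (2020). Efficient and robust approximate nearest neighbor search using hierarchical navigable small world graphs. *IEEE Trans. Pattern Anal. Mach. Intell.* **42** 824–836.

[14] Penrose, M. D. (2005). Multivariate spatial central limit theorems with applications to percolation and spatial graphs. *Ann. Probab.* **33** 1945–1991.

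[15] Prokhorenkova, L. and Shekhovtsov, A. (2020). Graph-based nearest neighbor search: From practice to theory. In *Proc. 37th International Conference on Machine Learning*.
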